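# Jump activity estimation for semimartingales observed at arbitrary stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the jump activity index $\beta$ of a locally stable Itô semimartingale that is observed, on a fixed time interval, at stopping times which may depend on the process in an unknown way. For pure-jump processes we find the minimax rate under a general moment condition on the durations. For durations of order $1/n$, the rate is $n^{-1/2}$ if and only if the condition imposes an exponential moment, and it is $n^{-p/(2p+1)}$ under a moment of order $1+p$. The loss is caused by endogeneity alone. In the exponential case we prove a feasible central limit theorem, at any rate slower than $\sqrt n$, whose limit does not depend on the sampling scheme. When a Brownian component is present, a bound on the mesh suffices to estimate $\beta$ at the optimal rate up to logarithms, and integrated volatility at the optimal rate. The upper bounds rest on a new estimator of the integrated characteristic exponent, which sums Wald martingales with weights generated by a feedback recursion in a Hardy space.

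*Key words:* Endogenous sampling, high-frequency data, Itô semimartingale, jump activity index, minimax rate, Wald's identity.

## 1. Introduction

This paper concerns the jump activity index of a process observed at random times for which no model is available. The leading example of the process is the pure-jump semimartingale studied by Todorov [19],

$$dX_t=\alpha_t\,dt+\sigma_{t-}\,dL_t+dY_t. \tag{1.1}$$

Here $L$ is a Lévy process whose small jumps resemble those of a $\beta$-stable process, and $Y$ collects less active jumps. We also allow asymmetric jumps and a Brownian component. In all cases $\beta=\inf\{p:\sum_{t\le1}|\Delta X_t|^p<\infty\}$. The data are the pairs $(t_j,X_{t_j})$, where the $t_j$ are stopping times with spacings of order $1/n$. Like the times of trades, they may react to the price, to its volatility, or to information that the statistician never sees.

The optimal rates for equidistant times are known. In the pure-jump case [19] attains $n^{-1/2}$, which is optimal by [4]. With a Brownian component, the problem was introduced in [1], and [2] computed information bounds. The rate $n^{-\beta/4+\iota}$, for any $\iota>0$, was obtained in [14] for Lévy processes and in [5] for semimartingales. The exact rate $(n/\log n)^{-\beta/4}$ is attained in [13] for Lévy processes and in [3] for parametric stochastic equations, and [3] proves its optimality.

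Much less is known for random times. Theopold and Vetter [18] extend [19] to essentially exogenous times, with a central limit theorem whose rate is slower than $n^{-1/3}$. Rosenbaum and Tankov [15] treat one specified endogenous scheme, the exit times from symmetric barriers, for time-changed Lévy processes. Realized variance under endogenous times is studied in [8, 12, 20], under convergence or structural assumptions on the scheme. To our knowledge, no rate for $\beta$ is available when the dependence of the times on $X$ is unknown.

The difficulty is that endogeneity destroys the approximate stability of the increments. For instance, a Brownian motion recorded whenever it has moved by $\epsilon$ has increments $\pm\epsilon$. What survives is Wald's identity [21]. If $X$ is a Lévy process with $\mathbb E e^{\mathrm iuX_t}=e^{-t\psi(u)}$ and $T$ is a stopping time with a sufficiently light tail, then

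$$\mathbb E\, e^{\mathrm iuX_T+\psi(u)T}=1. \tag{1.2}$$

For a semimartingale, the exponent $\psi_t(u)$ is random and varies in time. The error of a local estimate of it enters (1.2) at first order, with a coefficient that depends on the sampling rule. That rule may change at every step, and it may even react to the estimation error.

Our method uses no local estimate. We treat the exponent in (1.2) as a free complex variable and weight the resulting functions by predictable analytic functions. A feedback rule makes the weighted sum equal to an affine function of this variable, plus a term that stays bounded on average. This gives an estimator of $\int_0^1\psi_t(u)\,dt$ whose error bounds are uniform over sampling schemes (Theorem 1). It has three consequences.

- For pure-jump processes we obtain the minimax rate for $\beta$ as an explicit function of the tail of the durations (Theorem 2). The matching lower bound shows that delaying a vanishing fraction of the observations can make the rate $n^{-1/2}$ unattainable.
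- For light-tailed durations we obtain a feasible central limit theorem, although no feature of the sampling scheme is assumed to converge (Theorem 3).
- For jump-diffusions, the rate $n^{-\beta/4}$ for $\beta$ (up to logarithms) and the rate $n^{-1/2}$ for integrated volatility hold for all stopping times with mesh of order $1/n$ (Theorem 4).

Section 2 gives the assumptions. Section 3 constructs the statistic, and Section 4 bounds its error. Sections 5 and 6 treat pure-jump processes and jump-diffusions. Section 7 contains the proofs.

## 2. Setting and assumptions

Let $X$ be an Itô semimartingale on $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$, with spot characteristics $(b_t,c_t,F_t)$ relative to $\kappa(x)=x1_{\{|x|\le1\}}$; see [10]. Its spot and integrated characteristic exponents are

$$\psi_t(u)=-\mathrm iub_t+\tfrac12c_tu^2+\int\big(1-e^{\mathrm iux}+\mathrm iu\kappa(x)\big)F_t(dx),\qquad \Psi(u)=\int_0^1\psi_t(u)\,dt .$$

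Put $s_\beta(u)=\int_0^\infty(1-e^{\mathrm iux}+\mathrm iu\kappa(x))x^{-1-\beta}dx$, so that $\operatorname{Re}s_\beta(u)=C_\beta|u|^\beta$ with $C_\beta>0$. For $\vartheta=(\alpha,c,a^+,a^-)$, set

$$\phi(u,\vartheta)=-\mathrm iu\alpha+\tfrac12cu^2+a^+s_\beta(u)+a^-s_\beta(-u).$$

Throughout, $\Gamma\ge3$ is a constant.

**Assumption A.** There are $\beta\in(0,2)$, $\beta'\in[0,\beta/2]$ and a càdlàg adapted process $\vartheta_t=(\alpha_t,c_t,a_t^+,a_t^-)$, with $a_t^\pm\ge0$ and $a_t^++a_t^-\ge1/\Gamma$, such that

$$|\psi_t(u)-\phi(u,\vartheta_t)|\le\Gamma(1+|u|^{\beta'}),\qquad t\ge0,\ u\in\mathbb R .$$

**Assumption B.** We have $|\vartheta_t|\le\Gamma$, and for all finite stopping times $S\le S'$,

$$\mathbb E\Big(\sup_{S\le t\le S'}|\vartheta_t-\vartheta_S|^2\,\Big|\,\mathcal F_S\Big)\le\Gamma\,\mathbb E(S'-S\mid\mathcal F_S).$$

We say that A and B hold *locally* if there are stopping times $S_k\uparrow\infty$ such that $X$ agrees on $[0,S_k)$ with a process satisfying them with some constant $\Gamma_k$. By Doob's inequality and standard localization ([9], Section 4.4.1), B holds locally when $\vartheta$ is an Itô semimartingale with locally bounded characteristics.

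Model (1.1), under the conditions of the central limit theorem of [19], satisfies A and B locally, with $c=0$ and $a^\pm_t$ proportional to $|\sigma_t|^\beta$. Indeed, apart from a drift, each residual jump $y$ changes the integrand of the exponent by at most $2\wedge|uy|$.

For each $n$ the observation times are stopping times $0=t_0<t_1<\cdots$ tending to infinity, with durations $d_j=t_j-t_{j-1}$. We observe $(t_j,X_{t_j})$ up to and including the first $t_j\ge1$.

A *gauge* is an increasing function $\Phi$ on $[0,\infty)$ such that $\Phi(0)=1$, $\Phi(1)\le e$, $\log\Phi$ is concave, and $t^{-\varpi}\Phi(t)$ is nondecreasing on $[1,\infty)$ for some $\varpi>0$.

**Assumption C.** The durations are integrable. For a gauge $\Phi$ and a sequence $\delta_n\to0$,

$$\mathbb E\big(d_j\Phi(d_j/\delta_n)\mid\mathcal F_{t_{j-1}}\big)\le\Gamma\,\mathbb E\big(d_j\mid\mathcal F_{t_{j-1}}\big),\qquad j\ge1 .$$

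This restricts only the length of the gaps. It holds with $\Phi(t)=e^t$ if $d_j\le\delta_n$. It also holds with $\Phi(t)=e^t$ and $\Gamma=12$ if, from any stopping time, the conditional probability of waiting longer than $\delta_n$ for an observation is at most $e^{-2}$. This covers every point process with stochastic intensity at least $2/\delta_n$.

The rates will be expressed through the *effective mesh*

$$\delta_n^*=\max\big\{x>0:\ \sqrt x\,\Phi(t)\le e^{t\delta_n/x}\ \text{ for all }t\ge0\big\}. \tag{2.1}$$

We have $\delta_n\le\delta_n^*\to0$ for large $n$; see Section 7.3. Direct computation gives the following orders.

| Gauge $\Phi(t)$ | Order of $\sqrt{\delta_n^*}$ |
|---|---|
| $e^t$ | $\delta_n^{1/2}$ |
| $\exp(t^p)$, $0<p<1$ | $\delta_n^{1/2}\,\log(1/\delta_n)^{(1-p)/(2p)}$ |
| $(1+t/p)^p$, $p>0$ | $\delta_n^{p/(2p+1)}$ |

Moreover, $\delta_n^*=O(\delta_n)$ if and only if $\lim_{t\to\infty}t^{-1}\log\Phi(t)>0$. Indeed, a positive limit $g$ forces $\delta_n^*\le\delta_n/g$. If the limit is zero, then $\Phi(t)e^{-t/k}$ is bounded for every $k$, so $\delta_n^*/\delta_n\to\infty$.

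Some results require, in place of C, only that for a sequence $\Delta_n\to0$,

$$\mathbb P\big(\max\{d_j:t_{j-1}<1\}>\Delta_n\big)\to0. \tag{2.2}$$

## 3. Construction of the weighted statistics

We first thin the observations. Choose a step $\Delta=\Delta_n\le1/2$ and a cap $\Lambda\in[2,\infty]$. A finite cap is needed only for heavy-tailed durations. Set $T_0=0$ and

$$T_i=\min\{t_j:t_j\ge T_{i-1}+\Delta\},\qquad \bar\tau_i=\frac{T_i-T_{i-1}}{\Delta},\qquad \tau_i=\bar\tau_i\wedge\Lambda .$$

Let $N$ be the number of $i\ge1$ with $T_{i-1}+\Delta\le1$. Then $\tau_i\ge1$, $N\le1/\Delta$ and $\{i\le N\}\in\mathcal F_{T_{i-1}}$. For a frequency $u\in\mathbb R$, define

$$Z_i=e^{\mathrm iu(X_{T_i}-X_{T_{i-1}})},\qquad h_i(z)=Z_ie^{z\tau_i}-1,\quad z\in\mathbb C .$$

By (1.2), $h_i(z)$ is nearly a martingale difference at the unknown point $z=\Delta\psi_{T_{i-1}}(u)$.

Let $r=1/25$. Let $\mathbb H$ be the Hardy space of power series $f(z)=\sum_{k\ge0}f_kz^k$ with $\|f\|^2=\sum|f_k|^2r^{2k}<\infty$, and let $Bf(z)=(f(z)-f(0))/z$. Starting from $D_0=0$, define elements of $\mathbb H$ by

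$$w_i=1+\frac{D_{i-1}}{1\vee\|D_{i-1}\|},\qquad D_i=D_{i-1}+\tfrac14\big(\tau_i-B(w_ih_i)\big). \tag{3.1}$$

The weight $w_i$ is $\mathcal F_{T_{i-1}}$-measurable, and $\|w_i\|\le2$. Our statistic is

$$\widehat\Psi^n(u)=\sum_{i=1}^Nw_i(0)\,(1-Z_i). \tag{3.2}$$

The reason for (3.1) is the following identity, which is obtained by multiplying the recursion by $4z$:

$$w_i(0)(1-Z_i)=\tau_iz-w_i(z)h_i(z)-4z\big(D_i(z)-D_{i-1}(z)\big). \tag{3.3}$$

The left side is observed and does not involve $z$. On the right side we may therefore insert the unknown point. The first term then gives a Riemann sum for $\Psi(u)$, the second is nearly a martingale difference, and the third nearly telescopes.

Two earlier ideas are related to this construction. Predictable weights are used in [7] to remove bias in adaptively designed regressions. Bounding a state by feedback and then summing by parts is the principle of sigma–delta quantization [6]. Our numerical constants are chosen for convenient proofs and are not optimized.

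## 4. Limit theory for $\widehat\Psi^n(u)$

Write $\mathbb E_{i}$ and $\mathbb P_i$ for conditioning on $\mathcal F_{T_i}$. All we need from the thinned times is

$$\mathbb E_{i-1}e^{\tau_i}\le10,\qquad \mathbb E_{i-1}\big(\bar\tau_ie^{\tau_i}1_{\{\bar\tau_i>\Lambda\}}\big)\le\sqrt\Delta,\qquad i\ge1. \tag{4.1}$$

By Lemma 1 below, Assumption C implies (4.1), for an explicit cap, whenever $\Delta\ge k_0\delta_n^*$. The constant $k_0$ depends only on $\Gamma$ and $\varpi$. For $\Phi(t)=e^t$ one may take $\Lambda=\infty$.

The next theorem does not use local stability. Let $X^c$ be the continuous martingale part of $X$, let $\widetilde\mu$ be its compensated jump measure, and put

$$U_t(u)=\mathrm iuX_t^c+\int_0^t\!\!\int(e^{\mathrm iux}-1)\,\widetilde\mu(ds,dx).$$

**Theorem 1.** *There are universal constants $\eta_0>0$ and $K$ with the following property. Let $X$ be any Itô semimartingale, assume (4.1), and fix $u$. Suppose that there are constants $q\le\eta_0/\Delta$ and $q'$, and a càdlàg adapted complex process $\phi_t$, such that for all $t$ and all finite stopping times $S\le S'$,*

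$$
\begin{gathered}
|\psi_t(u)|\vee|\phi_t|\le q,\qquad|\psi_t(u)-\phi_t|\le q',\\
\mathbb E\Big(\sup_{S\le t\le S'}|\phi_t-\phi_S|^2\,\Big|\,\mathcal F_S\Big)\le q^2\,\mathbb E(S'-S\mid\mathcal F_S).
\end{gathered}\tag{4.2}
$$

*Then $\widehat\Psi^n(u)=\Psi(u)-M+R$, where $\mathbb EM=0$ and*

$$\mathbb E|M|^2\le Kq,\qquad \mathbb E|R|\le K\big(q'+q\sqrt\Delta+\Delta^{-1/2}1_{\{\Lambda<\infty\}}\big), \tag{4.3}$$

$$\mathbb E|M-U_1(u)|^2\le Kq\big(\sqrt{q\Delta}+\sqrt\Delta\big). \tag{4.4}$$

When $q$ is of order $1/\Delta$ and $q'=O(\sqrt q)$, the error relative to $q$ is $O_p(\sqrt\Delta)$, as for equidistant data. When $q\Delta\to0$, the leading error $M$ is close to $U_1(u)$, which does not involve the observation times.

## 5. Jump activity estimation

In this section $c\equiv0$ and $\beta\in(1,2)$, as in [19]. Write $\ell=\log(1/\Delta)$ and define

$$\widehat\beta(u)=\log_2\frac{\operatorname{Re}\widehat\Psi^n(2u)}{\operatorname{Re}\widehat\Psi^n(u)} .$$

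We project this value onto $[1,2]$, and we set it to $2$ if it is undefined.

The right frequency depends on $\beta$, so we start from the pilot $\widetilde\beta=\widehat\beta(\Delta^{-1/2})$. Given $\eta\in(0,1]$, let $\log\widehat u$ be the multiple of $1/\ell$ nearest to $\widetilde\beta^{-1}\log(\eta/\Delta)$. Our estimator is $\widehat\beta=\widehat\beta(\widehat u)$.

Fix $1<\beta_1<\beta_2<2$, as well as $\Gamma$, $\Phi$ and $\delta_n$. Let $\mathcal P_n$ be the class of all processes and observation times satisfying A, B and C with $c\equiv0$, $\beta\in[\beta_1,\beta_2]$ and $\beta'=\beta/2$.

**Theorem 2.** *The minimax rate for $\beta$ over $\mathcal P_n$ is $\sqrt{\delta_n^*}$. More precisely:*

*(a) Take $\Delta=k_0\delta_n^*$, the cap of Lemma 1, and a sufficiently small constant $\eta$. Then*

$$\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal P_n}\mathbb P\big(|\widehat\beta-\beta|>x\sqrt{\delta_n^*}\big)=0 .$$

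*(b) There is $x_0>0$ such that, with the infimum taken over all estimators,*

$$\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup_{\mathcal P_n}\mathbb P\big(|\check\beta-\beta|\ge x_0\sqrt{\delta_n^*}\big)\ge\tfrac13 .$$

*This remains true when $X$ is restricted to symmetric stable Lévy processes.*

Thus the equidistant rate $\sqrt{\delta_n}$ is attainable exactly when $\Phi$ grows exponentially.

In the schemes that prove (b), a duration equals $\delta_n$ with probability tending to one, and there are about $1/\delta_n$ observations. If times with the same law were independent of $X$, the increments of length $\delta_n$ would be i.i.d. stable and would give the rate $\sqrt{\delta_n}$. The slower rate is therefore due to endogeneity.

The tuning in (a) depends on the class. The next result needs no knowledge of the bounds on $X$.

**Theorem 3.** *Let A and B hold locally, with $c\equiv0$, $\beta\in(1,2)$ and $\beta'<\beta/2$. Let $\Delta_n\to0$ and $\Lambda=\infty$. Assume either (2.2), or C with $\Phi(t)=e^t$ and $\Delta_n\ge k_0\delta_n$. If $\eta=\eta_n\to0$ and $\eta_n/\Delta_n\to\infty$, then*

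$$\log2\ \sqrt{\frac{\operatorname{Re}\widehat\Psi^n(\widehat u)}{V(\widehat\beta)}}\ \big(\widehat\beta-\beta\big)\longrightarrow\mathcal N(0,1),\qquad V(\beta)=\Big(\frac32\Big)^\beta+2^{-\beta}-2^{\beta-1}-\frac12 . \tag{5.1}$$

*The convergence is stable in law, with a limit independent of $\mathcal F$. The normalizing factor is of exact order $\sqrt{\eta_n/\Delta_n}$.*

The rate in (5.1) falls short of $\Delta_n^{-1/2}$ by the factor $\sqrt{\eta_n}$, which may tend to zero arbitrarily slowly. Small frequencies are also used in [18], but there the bias forces the analogue of $\eta_n$ below $\Delta_n^{1/3}$.

## 6. The case of jump-diffusion

Now $c$ need not vanish, and $\beta\in(0,2)$. Following an idea of Reiss [14] for Lévy processes, we cancel the Brownian part by combining frequencies. Let $k_n=\lceil\ell\rceil$ and $u_n=\Delta^{-1/2}\ell^{-3}$, and define

$$\nabla_uf=4^{-k_n}\sum_{j=-k_n}^{k_n}(-1)^j\binom{2k_n}{k_n+j}f(ju),\qquad \overline\beta=\log_2\frac{\operatorname{Re}\nabla_{2u_n}\widehat\Psi^n}{\operatorname{Re}\nabla_{u_n}\widehat\Psi^n}. \tag{6.1}$$

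For integrated volatility we remove the jump bias through its scaling in the frequency, as Jacod and Todorov [11] do for equidistant data:

$$\widehat C=\frac2{v_n^2}\cdot\frac{\operatorname{Re}\widehat\Psi^n(2v_n)-2^{\overline\beta}\operatorname{Re}\widehat\Psi^n(v_n)}{4-2^{\overline\beta}},\qquad v_n=\sqrt{\eta/\Delta}.$$

Both estimators are set to zero when undefined.

**Theorem 4.** *Let the observation times be any stopping times satisfying (2.2), and take $\Lambda=\infty$.*

*(a) If A and B hold locally, then $\overline\beta-\beta=O_p\big(\Delta_n^{\beta/4}\log(1/\Delta_n)^{1+3\beta}\big)$.*

*(b) If A and B hold, and $\eta$ is a sufficiently small constant depending on $\Gamma$, then $\widehat C-\int_0^1c_t\,dt=O_p(\sqrt{\Delta_n})$.*

By the local asymptotic normality in [3], the power of $\Delta_n$ in (a) cannot be improved even for equidistant observations of a Lévy process. We do not claim that the logarithmic factor is sharp. The rate in (b) is the parametric one, and it holds for every $\beta<2$.

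## 7. Proofs

The letter $K$ denotes a finite constant that does not depend on $n$ and may vary between occurrences. In Lemma 2 and in the proof of Theorem 1 it is universal. Sums over $i$ run from $1$ to $N$. We write $\delta=\delta_n$ and $\delta^*=\delta_n^*$.

### 7.1. Decompositions and additional notation

Fix a frequency $u$. Under Assumption A we take $\phi_t=\phi(u,\vartheta_t)$. Set

$$\lambda_i=\Delta\phi_{T_{i-1}},\qquad T_i'=T_{i-1}+\Delta\tau_i,\qquad G_i(z)=zD_i(z).$$

We take $\eta_0\le r/2$, so that $|\lambda_i|\le r/2$. By the Cauchy–Schwarz inequality,

$$|f(z)|+|f'(z)|+|f''(z)|\le K\|f\|,\qquad f\in\mathbb H,\ |z|\le r/2. \tag{7.1}$$

Inserting $z=\lambda_i$ in (3.3) and summing by parts gives

$$\widehat\Psi^n(u)=\sum_i\tau_i\lambda_i-\sum_iw_i(\lambda_i)h_i(\lambda_i)-4\sum_i\big[G_i(\lambda_i)-G_i(\lambda_{i+1})\big]-4G_N(\lambda_{N+1}). \tag{7.2}$$

Itô's formula gives $de^{\mathrm iuX_t}=e^{\mathrm iuX_{t-}}(dU_t-\psi_t\,dt)$, and $d\langle U,\overline U\rangle_t=2\operatorname{Re}\psi_t\,dt$. Since $|e^{\mathrm ix}-1|^2=2\operatorname{Re}(1-e^{\mathrm ix})$, every finite stopping time $S\ge T_{i-1}$ satisfies

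$$\mathbb E_{i-1}\big|e^{\mathrm iu(X_S-X_{T_{i-1}})}-1\big|^2\le2q\,\mathbb E_{i-1}(S-T_{i-1}). \tag{7.3}$$

On $[T_{i-1},T_i']$ let $\mathcal E^i_t=\exp\{\mathrm iu(X_t-X_{T_{i-1}})+\phi_{T_{i-1}}(t-T_{i-1})\}$, so that $|\mathcal E^i_t|\le e^{r\tau_i}$. Itô's formula also yields

$$h_i(\lambda_i)=m_i+\int_{T_{i-1}}^{T_i'}\mathcal E^i_t(\phi_{T_{i-1}}-\psi_t)\,dt+\varepsilon_i,\qquad m_i=\int_{T_{i-1}}^{T_i'}\mathcal E^i_{t-}\,dU_t, \tag{7.4}$$

where $|\varepsilon_i|\le2e^{r\tau_i}1_{\{\bar\tau_i>\Lambda\}}$. By (4.1), $\mathbb E_{i-1}|m_i|^2\le Kq\Delta$ and $\mathbb E_{i-1}m_i=0$.

Finally, define $\mathcal R_if=B(fh_i)-\tau_if$. The recursion (3.1) becomes

$$D_i=(1-\rho_i\tau_i)D_{i-1}-\tfrac14\mathcal R_iw_i,\qquad \rho_i=\frac1{4(1\vee\|D_{i-1}\|)}. \tag{7.5}$$

In $L^2$ of the circle $|z|=r$, the function $\mathcal R_if$ is the orthogonal projection of $f(z)(h_i(z)/z-\tau_i)$ onto $\mathbb H$. Since $h_i(z)-z\tau_i=(e^{z\tau_i}-1-z\tau_i)+(Z_i-1)e^{z\tau_i}$, the operator norm satisfies

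$$\|\mathcal R_i\|\le\zeta_i:=\tfrac12r\tau_i^2e^{r\tau_i}+r^{-1}e^{r\tau_i}|Z_i-1|. \tag{7.6}$$

This bound also holds for complex $u$.

### 7.2. Localization

Under (2.2), we redefine $T_i$ recursively as $\min\{t_j:t_j\ge T_{i-1}+\Delta\}\wedge(T_{i-1}+2\Delta)$. With probability tending to one, no statistic changes. The new times are stopping times with $1\le\bar\tau_i\le2$, so they satisfy (4.1). The proofs below use only these properties.

The conditions on the times do not involve $X$. On $\{S_k>2\}\cap\{T_N\le2\}$, the statistics are unchanged when $X$ is replaced by its localized version. Also $\mathbb P(T_N>2)\to0$, because $\mathbb E\tau_N\le(\mathbb E\sum_i\tau_i^2)^{1/2}\le K\Delta^{-1/2}$. We may therefore assume that A and B hold globally in Theorems 3 and 4.

### 7.3. Preliminary results

Concavity gives $\Phi(t)\le e^{1\vee t}$, so $\delta^*\ge\delta$ once $\delta\le e^{-2}$. Put $\theta=\delta/\delta^*\le1$. By (2.1), $\sqrt{\delta^*}\Phi(t)\le e^{t\theta}$ for all $t$. For $1\le t\le1/\theta$ we also have $\Phi(t)\le(t\theta)^\varpi\Phi(1/\theta)$. Hence

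$$\sqrt{\delta^*}\,\Phi(t)\le e\,(t\theta)^\varpi e^{t\theta}\quad(t\ge1),\qquad\text{and so}\qquad\sqrt{\delta^*}\le e^2\theta^\varpi. \tag{7.7}$$

In particular, $\delta^*\to0$.

**Lemma 1.** *Assume C. Let $x=2\delta^*$, and choose $s>0$ with $\sqrt x\,\Phi(s/\delta)>e^{s/x}$, which is possible by (2.1). There is $k_0=k_0(\Gamma,\varpi)$ such that, for large $n$, (4.1) holds for every $\Delta\in[k_0\delta^*,1/2]$ with $\Lambda=1+\max(1,s/\Delta)$. If $\Phi(t)=e^t$, it also holds with $\Lambda=\infty$.*

*Proof.* Write $k=\Delta/\delta^*$. The events $E_j=\{T_{i-1}\le t_{j-1}<T_{i-1}+\Delta\}$ belong to $\mathcal F_{t_{j-1}}$, and $T_i-T_{i-1}=\sum_jd_j1_{E_j}$. The terms of this sum other than the last add up to less than $\Delta$. If $d_j>\Delta$, then $\Phi(d_j/\delta)\ge k^\varpi$. So the integrable partial sums $\Sigma_J=\sum_{j\le J}d_j1_{E_j}$ satisfy

$$\mathbb E_{i-1}\Sigma_J\le2\Delta+k^{-\varpi}\,\mathbb E_{i-1}\sum_{j\le J}d_j\Phi(d_j/\delta)1_{E_j}\le2\Delta+\Gamma k^{-\varpi}\,\mathbb E_{i-1}\Sigma_J .$$

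For $k^\varpi\ge2\Gamma$ this gives $\mathbb E_{i-1}\bar\tau_i\le4$. If $d$ denotes the last duration in $(T_{i-1},T_i]$, then

$$\bar\tau_i\le1+d/\Delta,\qquad\mathbb E_{i-1}\big[(d/\Delta)\Phi(d/\delta)\big]\le4\Gamma .$$

By concavity of $\log\Phi$, we have $\Phi(d/\delta)\ge e^{(d\wedge s)/x}=e^{ky/2}$, where $y=(d\wedge s)/\Delta$. If $y\le1$, then $\tau_i\le2$. If $y>1$ and $k\ge2$, then $e^{\tau_i}\le e^{1+y}\le e^{2-k/2}\Phi(d/\delta)$. Therefore

$$\mathbb E_{i-1}e^{\tau_i}\le e^2+4\Gamma e^{2-k/2},$$

which is at most $10$ for large $k$. For $\Phi(t)=e^t$ this argument applies with $s=\infty$.

On $\{\bar\tau_i>\Lambda\}$ we have $d>s\vee\Delta$. There $\bar\tau_i\le2d/\Delta$ and $e^\Lambda\le e^2e^{s/x}\le e^2\sqrt x\,\Phi(d/\delta)$. The second expectation in (4.1) is thus at most $8e^2\Gamma\sqrt{2\Delta/k}$, which is at most $\sqrt\Delta$ for large $k$. ∎

**Lemma 2.** *Under the conditions of Theorem 1, with $\eta_0$ small enough, $\|D_i-D_{i-1}\|\le Ke^{\tau_i/4}$ and*

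$$\mathbb E\|D_N\|^2+\mathbb E\sum_i\|D_{i-1}\|\le\frac K\Delta,\qquad \mathbb E\sum_i|w_i(0)-1|\le\frac{K\sqrt{q\Delta}}\Delta .$$

*Proof.* The first claim follows from (7.5) and (7.6).

Condition (4.1) implies $\mathbb E_{i-1}\bar\tau_i\le4$, so $\mathbb E_{i-1}|Z_i-1|^2\le8q\Delta$ by (7.3). Since $t^2e^{rt}\le0.6e^t$ for $t\ge0$, we obtain

$$\mathbb E_{i-1}\zeta_i\le0.12+25\sqrt{80\,q\Delta}\le\tfrac14$$

for small $\eta_0$. Let $x=\|D_{i-1}\|$. Using $\tau_i\ge1$ and $\|w_i\|\le2$ in (7.5), we get

$$2\,\mathbb E_{i-1}\operatorname{Re}\langle D_{i-1},D_i-D_{i-1}\rangle\le-\tfrac12x(x\wedge1)+\tfrac14x\le\tfrac12-\tfrac14x .$$

Hence $\mathbb E_{i-1}\|D_i\|^2\le\|D_{i-1}\|^2-\frac14\|D_{i-1}\|+K$. Summing over $i\le N$ proves the first displayed bound.

Next, $(\mathcal R_iw_i)(0)=(w_i'(0)+\tau_iw_i(0))(Z_i-1)$, whose modulus has conditional mean at most $K\sqrt{q\Delta}$. For $0<\rho\le1/4$,

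$$|1-\rho\tau_i|=1-\rho\tau_i+2\rho(\tau_i-1/\rho)^+\le1-\rho+2\rho e^{\tau_i-5},$$

so $\mathbb E_{i-1}|1-\rho_i\tau_i|\le1-\rho_i/2$. Since $\rho_i|D_{i-1}(0)|=|w_i(0)-1|/4$, equation (7.5) gives

$$\mathbb E_{i-1}|D_i(0)|\le|D_{i-1}(0)|-\tfrac18|w_i(0)-1|+K\sqrt{q\Delta}.$$

Summing over $i\le N$ completes the proof. ∎

### 7.4. Proof of Theorem 1

Set $M=\sum_iw_i(\lambda_i)m_i$. The weights are bounded and predictable, so $\mathbb EM=0$ and $\mathbb E|M|^2\le Kq$.

Let $\omega_i=\sup_{T_{i-1}\le t\le T_i}|\phi_t-\phi_{T_{i-1}}|$. By (4.2), $\mathbb E_{i-1}\omega_i^2\le4q^2\Delta$. Let $\mathcal I=\bigcup_{i\le N}(T_{i-1},T_i']$. The length of its symmetric difference with $[0,1]$ satisfies

$$\mathbb E\big|\mathcal I\,\triangle\,[0,1]\big|\le\Delta+\Delta\,\mathbb E\tau_N+\Delta\,\mathbb E\sum_i\bar\tau_i1_{\{\bar\tau_i>\Lambda\}}\le K\sqrt\Delta. \tag{7.8}$$

We now bound the terms of (7.2). For the Riemann sum,

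$$\mathbb E\Big|\sum_i\tau_i\lambda_i-\Psi(u)\Big|\le\mathbb E\sum_i\Delta\tau_i(\omega_i+q')+Kq\sqrt\Delta\le K(q'+q\sqrt\Delta).$$

By (7.4) and (4.1),

$$
\begin{aligned}
\mathbb E\Big|\sum_iw_i(\lambda_i)h_i(\lambda_i)-M\Big|&\le K\,\mathbb E\sum_i\big[\Delta\tau_ie^{r\tau_i}(\omega_i+q')+|\varepsilon_i|\big]\\
&\le K\big(q'+q\sqrt\Delta+\Delta^{-1/2}1_{\{\Lambda<\infty\}}\big).
\end{aligned}
$$

By (7.1) and Lemma 2, the last two terms of (7.2) have expected modulus at most

$$K\Delta\,\mathbb E\sum_i\big(\|D_{i-1}\|+e^{\tau_i/4}\big)\omega_i+Kq\Delta\,\mathbb E\|D_N\|\le Kq\sqrt\Delta .$$

This proves (4.3).

For (4.4), write $M=\int H_t\,dU_t$, where $H_t=w_i(\lambda_i)\mathcal E^i_{t-}$ on $(T_{i-1},T_i']$ for $i\le N$, and $H=0$ off $\mathcal I$. By the isometry and (7.8),

$$\mathbb E|M-U_1|^2\le Kq\Big(\sqrt\Delta+\mathbb E\int_{\mathcal I}|H_t-1|^2dt\Big).$$

On the $i$th interval,

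$$|H_t-1|^2\le K\big(|w_i(0)-1|+q\Delta e^{\tau_i/2}+|e^{\mathrm iu(X_{t-}-X_{T_{i-1}})}-1|\big).$$

By Lemma 2, the first two terms contribute at most $K\sqrt{q\Delta}$ to the expected integral. For the third, use $\mathbb P_{i-1}(\tau_i>s)\le10e^{-s}$, (7.3) and the Cauchy–Schwarz inequality. Its contribution per interval is at most

$$K\Delta\int_0^\infty(10e^{-s})^{1/2}(2q\Delta s)^{1/2}ds\le K\Delta\sqrt{q\Delta}.$$

This proves (4.4). ∎

### 7.5. Proofs of Theorems 2(a) and 3

Let $A_t=C_\beta\int_0^t(a_s^++a_s^-)\,ds$. The variable $A_1$ is bounded above and away from zero. For $u\ge1$, condition (4.2) holds with $q=K_0u^\beta$ and $q'=2\Gamma u^{\beta'}$, where $K_0$ is uniform in $\beta\in[\beta_1,\beta_2]$. Whenever $K_0u^\beta\Delta\le\eta_0$, Theorem 1 gives

$$\mathbb E\big|u^{-\beta}\operatorname{Re}\widehat\Psi^n(u)-A_1\big|\le K\big(u^{-\beta/2}+\sqrt\Delta+u^{-\beta}\Delta^{-1/2}\big). \tag{7.9}$$

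Taking $u=\Delta^{-1/2}$ and $u=2\Delta^{-1/2}$, we find $\widetilde\beta-\beta=O_p(\Delta^{\beta/4}+\Delta^{(\beta-1)/2})=o_p(\ell^{-2})$.

Let $u_*=(\eta/\Delta)^{1/\beta}$, and let $u_-\le u_*<u_+$ be its neighbors in the grid $\{e^{j/\ell}:j\in\mathbb Z\}$. These are deterministic, and $\mathbb P(\widehat u\in\{u_-,u_+\})\to1$. All these statements are uniform over $\mathcal P_n$.

For a small constant $\eta$, (7.9) applies at $u_\pm$ and $2u_\pm$, and its right side is $O(\sqrt\Delta)$ there. This proves Theorem 2(a).

We turn to Theorem 3, where $u_*\to\infty$ and $\Delta u_*^\beta\to0$. Let $J_t(v)=-\operatorname{Re}U_t(v)$. For deterministic $v$ of the same order as $u_*$, Theorem 1 and $\beta'<\beta/2$ give

$$\operatorname{Re}\widehat\Psi^n(v)=A_1v^\beta+J_1(v)+o_p(u_*^{\beta/2}). \tag{7.10}$$

By the product formula for cosines and Assumption A, uniformly in bounded $x,y\ge0$ and in $t\le1$,

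$$u_*^{-\beta}\langle J(xu_*),J(yu_*)\rangle_t\to A_t\,\Xi(x,y),\qquad\Xi(x,y)=x^\beta+y^\beta-\tfrac12(x+y)^\beta-\tfrac12|x-y|^\beta ,$$

with a deterministic error bound. Since $\Xi$ is continuous, replacing $u_\pm$ by $u_*$ changes $J_1(u_\pm)$ and $J_1(2u_\pm)$ by $o_p(u_*^{\beta/2})$. Expanding the logarithm and using (7.10), we obtain

$$u_*^{\beta/2}(\widehat\beta-\beta)=\frac{W_1^n}{A_1\log2}+o_p(1),\qquad W^n=u_*^{-\beta/2}\big(2^{-\beta}J(2u_*)-J(u_*)\big).$$

We use Theorem IX.7.3 of [10] in the following form. Suppose that square-integrable martingales have uniformly vanishing jumps, that their brackets converge in probability to a continuous process, and that their brackets with every bounded martingale tend to zero in probability. Then they converge stably to a conditionally centered Gaussian martingale with the limiting bracket.

The jumps of $W^n$ are at most $4u_*^{-\beta/2}$, and

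$$\langle W^n,W^n\rangle_t\to A_t\big[4^{-\beta}\Xi(2,2)-2^{1-\beta}\Xi(1,2)+\Xi(1,1)\big]=A_tV(\beta).$$

Here $V(\beta)>0$, because it is the integral of a nonzero square against the stable Lévy measure.

For a bounded martingale $\mathcal M$, there is a predictable function $y$ with $\mathbb E\int_0^1\!\int y^2\,dF_s\,ds<\infty$ such that

$$\langle J(v),\mathcal M\rangle_t=\int_0^t\!\!\int(1-\cos vx)\,y(s,x)\,F_s(dx)\,ds;$$

see [10], Section III.4. Take $v\in\{u_*,2u_*\}$ and divide by $u_*^{\beta/2}$. The part with $|x|>\epsilon$ tends to zero. By the Cauchy–Schwarz inequality, the part with $|x|\le\epsilon$ is at most $K(\int_0^1\!\int_{|x|\le\epsilon}y^2\,dF_s\,ds)^{1/2}$, which vanishes as $\epsilon\to0$.

The cited theorem therefore applies. Since $u_*^{-\beta}\operatorname{Re}\widehat\Psi^n(\widehat u)\to A_1$ in probability, (5.1) follows. ∎

### 7.6. Proof of Theorem 2(b)

We place a third Lévy process between two stable ones. It is hard to distinguish from one of them even under continuous observation. Suitable stopping rules make it exactly indistinguishable from the other.

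Fix $\beta\in(\beta_1,\beta_2)$. Let $\epsilon=2x_0\sqrt{\delta^*}$ with $x_0\in(0,1/2]$, and recall that $\theta=\delta/\delta^*$. Below, $n$ is large and $K$ does not depend on $x_0$. By (7.7),

$$\epsilon\theta^{-\varpi/2}\le e\sqrt\epsilon,\qquad\log(1/\theta)\le K\log(1/\epsilon). \tag{7.11}$$

Let $\chi:\mathbb R\to[0,1]$ be smooth and even, equal to one on $[-5,5]$ and to zero outside $[-6,6]$. Define

$$\psi^0(u)=|u|^\beta,\qquad\psi^1(u)=|u|^{\beta+\epsilon},\qquad\psi^*=\chi\psi^0+(1-\chi)\psi^1,\qquad\varphi=\psi^*-\psi^0 .$$

Let $L^0$ and $L^1$ be the stable processes with exponents $\psi^0$ and $\psi^1$, and let $\nu^0$ and $\nu^1$ be their Lévy densities.

**Lemma 3.** *The function $\psi^*$ is the exponent of a symmetric Lévy process $L^*$. On $[0,t]$, the law of $L^1$ has a density $\mathcal L_t$ with respect to the law of $L^*$, and*

$$\mathbb E^*\mathcal L_t^p\le\exp(Kp^2\epsilon^2t),\qquad2\le p\le1/\epsilon .$$

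*Proof.* The function $\psi^*-\psi^1=\chi(\psi^0-\psi^1)$ is continuous, supported in $[-6,6]$ and bounded by $K\epsilon$. Let $-f$ be its inverse Fourier transform, so that $|f|\le K\epsilon$.

We also have $\psi^*-\psi^1=\psi^0-\psi^1+\varphi$. Away from the origin, the inverse Fourier transform of the tempered distribution $-\psi^j$ is $\nu^j$. The function $\varphi$ is smooth, and its fourth derivative has $L^1$ norm at most $K\epsilon$. Therefore

$$|f(x)-\nu^0(x)+\nu^1(x)|\le K\epsilon x^{-4},\qquad x\ne0 .$$

In particular $f$ is integrable. Since $\psi^*-\psi^1$ vanishes at zero, Fourier inversion gives

$$\psi^*(u)=\int(1-\cos ux)\,\nu^*(x)\,dx,\qquad\nu^*=\nu^1+f.$$

The two bounds on $f$ show that

$$|\nu^*/\nu^1-1|\le K\epsilon|x|^{1+\beta}\quad(|x|\le1),\qquad|\nu^*/\nu^0-1|\le K\epsilon\quad(|x|\ge1).$$

Hence $\nu^*$ is a positive Lévy density. Since $\nu^1/\nu^0=(1+O(\epsilon))|x|^{-\epsilon}$, the ratio $y=\nu^1/\nu^*$ satisfies $0<y\le1+K\epsilon$ and $\int(y-1)^2\nu^*\,dx\le K\epsilon^2$.

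Two symmetric pure-jump Lévy processes with equivalent Lévy measures and $\int(\sqrt y-1)^2\nu^*dx<\infty$ have equivalent laws on $[0,t]$, and the density satisfies

$$\mathbb E^*\mathcal L_t^p=\exp\Big(t\int\big(y^p-1-p(y-1)\big)\nu^*\,dx\Big);$$

see [17], Theorems 33.1, 33.2 and 25.17. For $2\le p\le1/\epsilon$, the integrand $y^p-1-p(y-1)$ is at most $Kp^2(y-1)^2$. ∎

The stopping rules come from a space-time variant, for two different processes, of the filling scheme used in Skorokhod embedding [16]. Let $g^0$ and $g^*$ be the densities of $L^0_\theta$ and $L^*_\theta$. The second exists because $\psi^*\ge\psi^0$. Starting from unit masses $\pi^0_0=\pi_0^*$ at zero, define for $k\ge1$

$$f^0_k=g^0*\pi^0_{k-1},\qquad f_k^*=g^**\pi_{k-1}^*,\qquad\pi^0_k=(f^0_k-f_k^*)^+,\qquad\pi_k^*=(f_k^*-f^0_k)^+ .$$

For $j\in\{0,*\}$, *rule $j$* inspects the path at times $\theta,2\theta,\ldots$. If it has not yet stopped and the position at step $k$ is $x$, it stops with probability $(f^0_k\wedge f_k^*)(x)/f^j_k(x)$, where $0/0=1$. It uses independent uniform variables for this. Let $\mathsf n$ be the step at which it stops.

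**Lemma 4.** *The pair $(\mathsf n,L_{\mathsf n\theta})$ has the same law for $L^0$ under rule $0$ as for $L^*$ under rule $*$. In these two cases, and also for $L^1$ under rule $*$,*

$$\mathbb P(\mathsf n>k)\le K\epsilon\,k^{-1}(k\theta)^{-\varpi/2}e^{-3k\theta},\qquad k\ge1. \tag{7.12}$$

*Proof.* By induction, for $L^j$ under rule $j$, the position at step $k$ has density $\pi_k^j$ on $\{\mathsf n>k\}$ and density $f^0_k\wedge f_k^*$ on $\{\mathsf n=k\}$. This gives the equality of laws. The common survival probability is $s_k=\|\pi^0_k\|_1=\|\pi_k^*\|_1$.

We have

$$\pi^0_k-\pi_k^*=g^0*(\pi^0_{k-1}-\pi_{k-1}^*)+(g^0-g^*)*\pi_{k-1}^* .$$

Iterating, with $\varkappa_k=(g^0)^{*(k-1)}*(g^0-g^*)$, gives

$$s_k\le\sum_{j=0}^{k-1}\|\varkappa_{k-j}\|_1\,s_j,\qquad s_0=1. \tag{7.13}$$

With $t=k\theta$, the Fourier transform of $\varkappa_k$ is $\widehat\varkappa_k=e^{-t\psi^0}(1-e^{-\theta\varphi})$. The function $\varphi$ is nonnegative, vanishes on $[-5,5]$, and satisfies $\varphi(u)+|u\varphi'(u)|\le K\epsilon|u|^{\beta(1+\varpi/2)}$. On its support, $t|u|^\beta\ge4t+t|u|^\beta/5$. Hence

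$$|\widehat\varkappa_k(u)|+|u\,\widehat\varkappa_k'(u)|\le K\epsilon\theta\,t^{-1-\varpi/2}e^{-4t}\,\Theta(t^{1/\beta}u),$$

where $\Theta(x)=|x|^{\beta(1+\varpi/2)}(1+|x|^\beta)e^{-|x|^\beta/5}$. Both $\Theta(x)$ and $\Theta(x)/x$ are square integrable. The Carlson–Beurling inequality $\|f\|_1^2\le K\|\widehat f\|_2\|\widehat f'\|_2$ now yields

$$\|\varkappa_k\|_1\le\varrho\,k^{-1-\varpi/2}e^{-4k\theta},\qquad\varrho=K\epsilon\theta^{-\varpi/2}.$$

By (7.11), $\varrho\to0$. Also $\sum_{j=1}^{k-1}(j(k-j))^{-1-\varpi/2}\le Kk^{-1-\varpi/2}$. Induction in (7.13) therefore gives

$$s_k\le\bar s_k:=2\varrho\,k^{-1-\varpi/2}e^{-4k\theta}.$$

This proves (7.12) in the first two cases.

For the third, take $p=\log(1/\epsilon)$. Hölder's inequality and Lemma 3 give

$$\mathbb P^1(\mathsf n>k)\le\exp(Kp\epsilon^2k\theta)\,\bar s_k^{\,1-1/p}.$$

By (7.11) and $\log k\le\log(1/\theta)+k\theta$, we have $\log(1/\bar s_k)\le K(p+k\theta)$. The right side above is thus at most $Ke^{k\theta}\bar s_k$ for large $n$. ∎

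We now complete the proof. For $j\in\{0,1,*\}$, set $X^j_t=(2C_\beta\delta^*)^{1/\beta}L^j_{t/\delta^*}$. Then $X^0$ and $X^1$ are symmetric stable, with indices $\beta$ and $\beta+\epsilon$. Their coefficients $a^\pm$ are constants tending to one, because $\epsilon\log\delta^*\to0$. So both satisfy A and B.

Sample $X^0$ by rule $0$, and sample $X^1$ and $X^*$ by rule $*$, restarting the rule after each observation. The filtration is generated by the process and by the uniform variables used so far. Each duration is independent of the past and distributed as $\mathsf n\delta$. By (7.7) and (7.12), with sums over $k=1,2,4,\ldots$,

$$\mathbb E[\mathsf n\Phi(\mathsf n)]\le\Phi(1)+\sum_k2k\Phi(2k)\,\mathbb P(\mathsf n>k)\le e+Kx_0\sum_k(k\theta)^{\varpi/2}e^{-k\theta}\le e+Kx_0 .$$

For small $x_0$ this is at most $\Gamma$. Since $\mathsf n\ge1$, Assumption C holds, and the models for $X^0$ and $X^1$ belong to $\mathcal P_n$.

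By Lemma 4, the data from $X^0$ and from $X^*$ have the same law. The data from $X^*$ and from $X^1$ are the same function of the path on $[0,2]$ and the uniform variables, unless one of the first $\lceil1/\delta\rceil$ durations exceeds one. By Markov's inequality, that event has probability at most $K/\Phi(1/\delta)\to0$.

By Lemma 3, the total variation distance between the data from $X^0$ and from $X^1$ is therefore at most

$$\tfrac12\big(\mathbb E^*\mathcal L^2_{2/\delta^*}-1\big)^{1/2}+o(1)\le\tfrac12\big(e^{Kx_0^2}-1\big)^{1/2}+o(1).$$

For small $x_0$ this is less than $1/3$. Every estimator then has error at least $\epsilon/2=x_0\sqrt{\delta^*}$ with probability at least $1/3$ in one of the two models. ∎

### 7.7. Proof of Theorem 4

By Section 7.2 we may assume that $1\le\tau_i=\bar\tau_i\le2$. Put $p_n=\Delta^{1-\beta/2}$ and $\bar u=4k_nu_n$, so that $\bar u\sqrt\Delta\le K\ell^{-2}$. We regard all quantities as functions of the frequency $v$, with $|v|\le\bar u$. We write $\nabla=\nabla_u$ for $u\in\{u_n,2u_n\}$.

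The coefficients in (6.1) are the Fourier coefficients of $\sin^{2k_n}(x/2)$. Their absolute values sum to one, and $\nabla$ annihilates odd functions and polynomials of degree less than $2k_n$. Since $k_nu\le\bar u/2$, Cauchy's estimates give

$$|\nabla f|\le2\cdot4^{-k_n}\sup_{|v|\le\bar u}|f(v)|\le2\Delta\sup_{|v|\le\bar u}|f(v)| \tag{7.14}$$

for $f$ holomorphic on the complex disc $|v|\le\bar u$. Moreover,

$$-\nabla\phi(\cdot,\vartheta)=(a^++a^-)\,\varsigma_nu^\beta,\qquad\varsigma_n=\int_0^\infty\frac{\sin^{2k_n}(x/2)}{x^{1+\beta}}\,dx\ge\frac1{K\sqrt\ell}. \tag{7.15}$$

The lower bound comes from the range $|x-\pi|\le k_n^{-1/2}$.

The plan is to show that, away from large increments, the error terms in (7.2) are close to bounded holomorphic functions of $v$. Call step $i$ *quiet* if $\sup_{T_{i-1}\le t\le T_i}|X_t-X_{T_{i-1}}|\le\ell\sqrt\Delta$, and *loud* otherwise. For large $n$, a quiet step has

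$$\zeta_i\le2re^{2r}+K/\ell\le\tfrac18\qquad\text{for all complex }|v|\le\bar u. \tag{7.16}$$

**Lemma 5.** *There are nonnegative integer random variables $Q_i$, with $Q_0=0$ and $Q_i\ge1$ on loud steps, such that $\mathbb EQ_i^2\le Kp_n$ and $\|D_i\|\le\frac12+Q_i/16$ for all real $|v|\le\bar u$.*

*Proof.* We first bound the probability of a loud step. By Assumption A, $\int(1-\cos vx)F_t(dx)\le K(1+|v|^\beta)$. Averaging over $|v|\le\Delta^{-1/2}$ gives

$$\int(1\wedge x^2/\Delta)\,F_t(dx)\le K\Delta^{-\beta/2}.$$

So a step contains a jump larger than $\sqrt\Delta$ with conditional probability at most $Kp_n$.

The same bound and $|\operatorname{Im}\psi_t(\Delta^{-1/2})|\le K/\Delta$ show that the drift of $X$, relative to truncation at $\sqrt\Delta$, is at most $K\Delta^{-1/2}$. After the large jumps and this drift are removed, a martingale $\mathcal M$ remains. It has jumps of size at most $\sqrt\Delta$, and its bracket over the step is at most $K\Delta$. The processes $\exp(\pm\mathcal M/\sqrt\Delta-\langle\mathcal M,\mathcal M\rangle/\Delta)$ are supermartingales, so the maximal inequality gives

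$$\mathbb P_{i-1}(\text{step }i\text{ is loud})\le Kp_n+Ke^{-\ell}\le Kp_n .$$

Let $x=\|D_{i-1}\|$. On a quiet step, (7.5) and (7.16) give $\|D_i\|\le x-\frac14(x\wedge1)+\frac1{16}$, and this bound is increasing in $x$. On a loud step, $\|D_i\|\le x+K_1/16$ for a fixed integer $K_1\ge1$.

Define $Q_i=(Q_{i-1}-1)^+$ on quiet steps and $Q_i=Q_{i-1}+K_1$ on loud steps. The bound on $\|D_i\|$ follows by induction. Finally,

$$\mathbb E(e^{Q_i}-1)\le(e^{-1}+Kp_n)\,\mathbb E(e^{Q_{i-1}}-1)+Kp_n .$$

Hence $\mathbb EQ_i^2\le2\,\mathbb E(e^{Q_i}-1)\le Kp_n$ for large $n$. ∎

Now let $\omega_i=\sup_{T_{i-1}\le t\le T_i}|\vartheta_t-\vartheta_{T_{i-1}}|$, so that $\mathbb E\omega_i^2\le K\Delta$. Consider the three functions of $v$

$$\xi_i^1=w_i(\lambda_i)h_i(\lambda_i),\qquad\xi_i^2=w_i(\lambda_i)\int_{T_{i-1}}^{T_i}\mathcal E^i_t(\phi_{T_{i-1}}-\phi_t)\,dt,\qquad\xi_i^3=G_i(\lambda_i)-G_i(\lambda_{i+1}).$$

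For real $|v|\le\bar u$ they are bounded by $K$, $K\omega_i$ and $K(1+Q_i)\omega_i$, respectively.

Let $i_0=(i-6k_n)^+$ and $\Omega_i=\{Q_j=0\text{ for }i_0\le j\le i\}$. By Lemma 5, $\mathbb P(\Omega_i^c)\le K\ell p_n$. On $\Omega_i$ we make two replacements.

First, on $\Omega_i$ the steps $j\in(i_0,i]$ are quiet and $w_j=1+D_{j-1}$. So $D_j$ obeys the affine recursion

$$D_j=(1-\tau_j/4)D_{j-1}-\tfrac14\mathcal R_j(1+D_{j-1}).$$

By (7.16), this recursion contracts by the factor $25/32$. Let $\widetilde D_j$ solve it with $\widetilde D_{i_0}=0$. Then $\widetilde D_j$ is holomorphic in $v$, and $\|\widetilde D_j\|\le1/7$ on the complex disc. For real $v$ and $j\in\{i-1,i\}$,

$$\|D_j-\widetilde D_j\|\le(25/32)^{5k_n}\le\Delta\le p_n,$$

the difference being zero if $i_0=0$. We replace $D_i$ by $\widetilde D_i$ and $w_i$ by $1+\widetilde D_{i-1}$.

Second, $s_\beta(v)$ is a linear function plus $O(1+|v|^\beta)$, with an extra factor $\log(2+|v|)$ when $\beta=1$. Hence $\phi=\phi^P+\phi^J$, where both parts are linear in $\vartheta$ and $\phi^P$ is a quadratic polynomial in $v$. They satisfy

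$$\Delta|\phi^P|\le K\ell^{-4}|\vartheta|\quad(v\text{ complex},\ |v|\le\bar u),\qquad\Delta|\phi^J|\le Kp_n|\vartheta|\quad(v\text{ real},\ |v|\le\bar u).$$

We replace $\phi$ by $\phi^P$ everywhere, including in $\lambda_i$, $\lambda_{i+1}$ and $\mathcal E^i$.

By (7.1), for real $v$ these replacements change $\xi_i^1$ by at most $Kp_n$, and they change $\xi_i^2$ and $\xi_i^3$ by at most $Kp_n\omega_i$. For $\xi_i^3$, this is seen by writing it as $\lambda_i-\lambda_{i+1}$ times an average of $G_i'$.

Since step $i$ is quiet, the three new functions are holomorphic on the disc and bounded there by $K$, $K\omega_i$ and $K\omega_i$. Applying (7.14) on $\Omega_i$, and the crude bounds on $\Omega_i^c$, we get

$$|\nabla\xi_i^1|\le K(p_n+1_{\Omega_i^c}),\qquad|\nabla\xi_i^2|+|\nabla\xi_i^3|\le K\omega_i(p_n+1_{\Omega_i^c}+Q_i).$$

By Lemma 5 and the Cauchy–Schwarz inequality,

$$\mathbb E\sum_i|\nabla\xi_i^1|^2\le K\ell\Delta^{-\beta/2},\qquad\mathbb E\sum_i\big(|\nabla\xi_i^2|+|\nabla\xi_i^3|\big)\le K\sqrt\ell\,\Delta^{-\beta/4}. \tag{7.17}$$

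The first bound controls the martingale $\sum_i(\nabla\xi_i^1-\mathbb E_{i-1}\nabla\xi_i^1)$. For the conditional means, (7.4) and Assumption A give

$$|\mathbb E_{i-1}(\xi_i^1-\xi_i^2)|\le K\Delta\bar u^{\beta'}\le K\Delta^{1-\beta/4},$$

so the second bound in (7.17) applies. For the boundary term of (7.2),

$$\mathbb E|\nabla G_N(\lambda_{N+1})|\le K+K\Big(\mathbb E\sum_iQ_i^2\Big)^{1/2}\le K\Delta^{-\beta/4}.$$

Applying $\nabla$ to (7.2) and using (7.15), we conclude that

$$-\nabla_u\widehat\Psi^n=\varsigma_nu^\beta\sum_i\Delta\tau_i\big(a^+_{T_{i-1}}+a^-_{T_{i-1}}\big)+O_p\big(\sqrt\ell\,\Delta^{-\beta/4}\big).$$

The sum is at least $1/(2\Gamma)$, and it is the same for both values of $u$. The relative error is therefore

$$O_p\big(\ell\,\Delta^{-\beta/4}u_n^{-\beta}\big)=O_p\big(\Delta^{\beta/4}\ell^{1+3\beta}\big).$$

This proves (a).

For (b), let $v\in\{v_n,2v_n\}$. For large $n$, (4.2) holds with $q'=2\Gamma v^{\beta'}$ and with $q=Kv^2$, where $K$ depends only on $\Gamma$. For small $\eta$, Theorem 1 gives

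$$\operatorname{Re}\widehat\Psi^n(v)=\tfrac12v^2\int_0^1c_t\,dt+A_1v^\beta+O_p(\Delta^{-1/2}),$$

with $A_1$ as in Section 7.5. Since $\overline\beta\to\beta<2$ in probability,

$$\widehat C-\int_0^1c_t\,dt=O_p(\sqrt\Delta)+O_p\big(v_n^{\beta-2}|\overline\beta-\beta|\big).$$

By (a), the last term is $O_p(\Delta^{1-\beta/4}\ell^7)=o_p(\sqrt\Delta)$. ∎
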